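\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[Joule and viscous heating]{Stability and time-periodic solutions in the thermistor problem and in Couette flow with viscous heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unique steady state of the thermistor problem, and of unidirectional Couette flow with viscous heating, is stable whenever the square root of the conductivity or viscosity $\mu$ is a nonincreasing convex function of the temperature. There is no restriction on the voltage, the wall speed, the Prandtl number or the shape of the domain. The stability is linear in Lipschitz domains and nonlinear in smooth ones, and the result covers the Arrhenius, exponential and power laws. We also prove that monotonicity of $\mu$ alone is not enough, even in one dimension. The linear law $\mu=1-\theta$ admits nonstationary time-periodic solutions, and there are strictly decreasing laws, arbitrarily close to a constant, for which the steady state is unstable and a periodic solution is orbitally asymptotically stable. The stability proof rests on a weighted energy identity. The periodic solutions come from an inverse construction of the constitutive law and Hopf bifurcation.
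\end{abstract}

\maketitle

\section{Introduction}

The heating of a conductor by an electric current and the heating of a sheared liquid by friction are classical examples of thermal feedback; see \cite{AC,Diesselhorst,Joseph,KS,Nahme}. Both are described by the system
\begin{equation}\label{eq:model}
\begin{cases}
c(\theta)\theta_t=\Delta\theta+\mu(\theta)|\nabla v|^2,&x\in\Omega,\ t>0,\\
\rho v_t=\dv\bigl(\mu(\theta)\nabla v\bigr),&x\in\Omega,\ t>0,
\end{cases}
\end{equation}
with boundary conditions
\[
v=\pm V,\quad\theta=\theta_\pm\quad\text{on }\Gamma_\pm,\qquad
\partial_\nu v=\partial_\nu\theta=0\quad\text{on }\partial\Omega\setminus(\Gamma_+\cup\Gamma_-).
\]
Here $\Omega\subset\R^n$ is a bounded connected Lipschitz domain, $\Gamma_\pm\subset\partial\Omega$ are disjoint compact sets of positive surface measure, and $V>0$, $\rho\ge0$, $\theta_+\ge\theta_-=0$ are constants. The unknown $\theta$ is the temperature, after a Kirchhoff transformation if the heat conductivity is not constant.

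For $\rho=0$, system \eqref{eq:model} is the thermistor problem: $v$ is the electric potential, $\mu$ is the electrical conductivity, and $\Gamma_\pm$ are the electrodes. For $\rho>0$ and $n\le2$, it is the incompressible Navier--Stokes--Fourier system for a flow along a cylinder with cross-section $\Omega$. Then $v$ is the velocity, $\mu$ is the viscosity, $\Gamma_\pm$ are sliding walls, and $1/\rho$ is the Prandtl number.

We assume throughout that $\mu$ and $c$ are smooth and positive on an open interval containing $[0,\theta_+]$, and that
\[
F(\theta)=\int_0^\theta\frac{ds}{\mu(s)}
\]
tends to infinity at the right end of this interval. The system then has exactly one steady state $(\theta_0,v_0)$ for every $V$. It is characterized by Diesselhorst's relation \cite{Diesselhorst,Cim89}
\begin{equation}\label{eq:Diess}
F(\theta_0)+\tfrac12(v_0-m)^2=\tfrac12(V+m)^2,\qquad m=\frac{F(\theta_+)}{2V}.
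\end{equation}

The most studied case is the slab,
\begin{equation}\label{eq:slab}
\Omega=(-1,1),\qquad\Gamma_\pm=\{\pm1\},\qquad\theta_\pm=0,\qquad c\equiv1.
\end{equation}
For $\rho>0$ this is plane Couette flow. For $\rho=0$ it reduces to the nonlocal Ohmic heating equation
\begin{equation}\label{eq:Lacey}
\theta_t=\theta_{xx}+\frac{4V^2f(\theta)}{\bigl(\int_{-1}^1f(\theta)\,dx\bigr)^2},\qquad\theta(t,\pm1)=0,\qquad f=\frac1\mu.
\end{equation}

Lacey \cite{Lacey} analysed \eqref{eq:Lacey} for increasing $\mu$, when a comparison principle is available. In liquids, metals and current-limiting thermistors, however, $\mu$ decreases with temperature and comparison fails. The law $\mu=e^{-\theta}$ is exceptional, because $\int_\Omega(\frac12|\nabla\theta|^2+\mu|\nabla v|^2)$ is then a Lyapunov functional. For this and other particular laws in plane shear, see \cite{BL,CDM,JN,MM}. Cimatti \cite{Cim99,Cim04} used Lyapunov's method to prove stability, including global stability, for the thermistor problem under additional hypotheses. Fowler, Frigaard and Howison \cite{FFH} studied sharply decreasing conductivities by formal asymptotics. These works leave open whether the unique steady state is stable for every decreasing $\mu$ and every $V$. To our knowledge, there has been neither a general criterion valid for all $V$, $\rho$ and $\Omega$, nor a proof that \eqref{eq:Lacey} can have a nonstationary periodic solution.

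Our first result gives such a criterion. Let $M$ be the supremum of $\theta_0$, which by \eqref{eq:Diess} does not depend on $\Omega$. Let $\Lambda>0$ be the first eigenvalue of $-\Delta$ with Dirichlet conditions on $\Gamma_\pm$ and Neumann conditions elsewhere. We write $\|\cdot\|$ for the $L^2$ norm.

\begin{theorem}\label{thm:stable}
Let $\rho\ge0$, and suppose that
\begin{equation}\label{eq:H}
\mu'(\theta)\le0\quad\text{and}\quad-\mu'(\theta)F(\theta)<2\qquad\text{for }0\le\theta\le M.
\end{equation}
\begin{enumerate}
\item[(i)] There are $C,\kappa>0$, independent of $n$, $\Omega$ and $\Gamma_\pm$, such that every solution $(\psi,w)$ of the linearization of \eqref{eq:model} at $(\theta_0,v_0)$ satisfies
\[
\|\psi(t)\|^2+\rho\|w(t)\|^2\le Ce^{-\kappa\Lambda t}\bigl(\|\psi(0)\|^2+\rho\|w(0)\|^2\bigr).
\]
\item[(ii)] If $\partial\Omega$ is smooth and $\Gamma_\pm$ are unions of its components, then $(\theta_0,v_0)$ is locally exponentially stable for \eqref{eq:model} in $W^{2-2/r,r}$, for every $r>n+2$.
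\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:convex}
If $\sqrt\mu$ is nonincreasing and convex for $\theta\ge0$, the conclusions of Theorem~\ref{thm:stable} hold for all $V$, $\theta_+$ and $\rho$.
\end{corollary}

Every nonincreasing log-convex law is covered. Examples are the Arrhenius and Vogel--Fulcher laws $\exp(E/(T_0+\theta))$, the exponential law, and the powers $(1+\theta)^{-\alpha}$, $\alpha>0$. So are the laws $(1-\theta)^\alpha$ with $\alpha\ge2$.

The next two results show that the answer for general decreasing $\mu$ is negative. First, convexity of $\sqrt\mu$ cannot be replaced by convexity of $\mu$.

\begin{theorem}\label{thm:linear}
Assume \eqref{eq:slab} and let $\mu(\theta)=1-\theta$ for $\theta<1$. The steady state is stable for $V<2$ and all $\rho\ge0$. For $\rho=0$ it is linearly unstable for all large $V$. For every sufficiently small $\rho\ge0$, there are $V_*\ge2$ and $V_k\to V_*$ such that \eqref{eq:model} with $V=V_k$ has a nonstationary classical time-periodic solution. These solutions converge uniformly to the steady state at $V_*$.
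\end{theorem}

Second, stable oscillations occur at every $V$, and an arbitrarily small variation of $\mu$ is enough to produce them.

\begin{theorem}\label{thm:cycle}
Assume \eqref{eq:slab}, and let $V>0$, $0<\alpha<1/2$ and $d>0$. For every sufficiently small $\rho\ge0$ there is a positive $\mu\in C^\infty(\R)$ with
\[
\mu'<0\ \text{ on }\R,\qquad\|\mu-1\|_{C^\alpha(\R)}<d,
\]
such that the unique steady state of \eqref{eq:model} is linearly unstable and \eqref{eq:model} has a nonstationary, orbitally asymptotically stable, classical time-periodic solution.
\end{theorem}

Both theorems include equation \eqref{eq:Lacey}. For that equation, Theorem~\ref{thm:cycle} is false if $\alpha>1/2$; see Remark~\ref{rem:half}. We do not assert global attraction under \eqref{eq:H}, or that the constant $2$ is optimal. For Couette flow, stability always refers to the unidirectional perturbations described by \eqref{eq:model}.

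The difficulty in Theorem~\ref{thm:stable} is that the linearization is not self-adjoint and the heat source is not small. We weight the velocity perturbation by a slight modification of $2\mu(\theta_0)F(\theta_0)$. With this weight, \eqref{eq:Diess} turns the dissipation into a sum of three squares in any geometry.

Zero is never an eigenvalue, so a loss of stability must be oscillatory. To pass from instability to periodic solutions we follow Li, Song, Zhang and Zhou \cite[Section~2]{LSZZ}, who combine a resultant, a center manifold and a generalized Hopf theorem for an epidemic model. Their Section~3 also uses an inverse construction whose eigenvalue problem has a rank-one limit, as we do for Theorem~\ref{thm:cycle}. In our case the limit has an exactly identifiable first crossing. A second modification of $\mu$, on a much smaller scale, then makes the bifurcation supercritical.

Section~\ref{sec:energy} contains the energy identity and the proof of Theorem~\ref{thm:stable}. Section~\ref{sec:hopf} derives periodic solutions from a loss of stability and treats the linear law. Section~\ref{sec:cycle} constructs the laws of Theorem~\ref{thm:cycle}.

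\section{From an energy identity to stability}\label{sec:energy}

\subsection{The steady state and the linearized equations}

Let $\cH=\{u\in H^1(\Omega):u=0\text{ on }\Gamma_+\cup\Gamma_-\}$. Let $\xi\in H^1(\Omega)$ equal $\pm1$ on $\Gamma_\pm$ and satisfy $\int\nabla\xi\cdot\nabla u=0$ for all $u\in\cH$. By the maximum principle, $|\xi|\le1$.

We recall the construction of the steady state. For any steady solution, $\Phi=F(\theta)+\frac12(v-m)^2$ satisfies $\dv(\mu(\theta)\nabla\Phi)=0$ and has the same constant value on $\Gamma_+$ and $\Gamma_-$. Hence \eqref{eq:Diess} holds, and it determines $\theta_0=\Theta(v_0)$ for a smooth function $\Theta:[-V,V]\to[0,M]$. The equation for $v_0$ then says that
\[
\int_{-V}^{v_0}\mu(\Theta(s))\,ds=\sigma(\xi+1),\qquad
\sigma=\frac12\int_{-V}^V\mu(\Theta(s))\,ds.
\]
Conversely, these formulas define a steady state.

In this section $\mu,\mu',c$ are evaluated at $\theta_0$ unless an argument is shown. Put
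\[
f=\frac1\mu,\qquad h=-\frac{\mu'}\mu,\qquad z=v_0-m,\qquad J=\mu\nabla v_0=\sigma\nabla\xi.
\]
Differentiation of \eqref{eq:Diess} gives
\begin{equation}\label{eq:grad}
\nabla\theta_0=-zJ,\qquad\nabla\mu=h\mu zJ,\qquad\nabla z=fJ.
\end{equation}
Let $\psi$ and $w$ be the perturbations of $\theta$ and $v$. The linearized system is
\begin{equation}\label{eq:lin}
c\psi_t=\Delta\psi+J\cdot\nabla w+fj\cdot J,\qquad\rho w_t=\dv j,\qquad
j=\mu\nabla w-h\psi J.
\end{equation}
Its weak form is
\[
\frac d{dt}\int(c\psi\varphi+\rho w\zeta)+\cB(\psi,w;\varphi,\zeta)=0\qquad(\varphi,\zeta\in\cH),
\]
where $\psi,w\in L^2_{\rm loc}([0,\infty);\cH)$ and
\[
\cB(\psi,w;\varphi,\zeta)=\int\nabla\psi\cdot\nabla\varphi-\varphi\,(J\cdot\nabla w+fj\cdot J)+j\cdot\nabla\zeta.
\]
We call $\lambda$ an eigenvalue if there is a nonzero solution of the form $e^{\lambda t}(\psi,w)$.

The field $J$ may be unbounded where the boundary condition changes type. The next lemma shows that $\cB$ is nevertheless bounded. Constants denoted by $C$ in this section do not depend on $n$, $\Omega$ or $\Gamma_\pm$.

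\begin{lemma}\label{lem:hardy}
For $u\in\cH$ we have $\|uJ\|\le2\sigma\|\nabla u\|$. For $g\in C^1([-V,V])$ we have $g(v_0)u\in\cH$ and $\|\nabla(g(v_0)u)\|\le C\|g\|_{C^1}\|\nabla u\|$.
\end{lemma}

\begin{proof}
For bounded $u$, testing the equation for $\xi$ with $\xi u^2$ gives
\[
\int u^2|\nabla\xi|^2=-2\int\xi u\nabla\xi\cdot\nabla u\le2\|u\nabla\xi\|\,\|\nabla u\|.
\]
Truncation removes the boundedness assumption. The second assertion follows from the product rule.
\end{proof}

The linearization of $\Phi$ is $\chi=f\psi+zw\in\cH$. From \eqref{eq:grad} and the definition of $j$,
\begin{equation}\label{eq:chi}
\mu\nabla\chi=\nabla\psi+wJ+zj,\qquad\nabla(\mu w)=j+h\mu\chi J.
\end{equation}

\begin{lemma}\label{lem:nozero}
For every $\mu$ and every $\rho\ge0$, zero is not an eigenvalue.
\end{lemma}

\begin{proof}
Let $(\psi,w)$ be a real stationary solution. Since $\int J\cdot\nabla(\chi w)=0$,
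\[
0=\cB(\psi,w;\chi,z\chi)=\int(\nabla\psi+wJ+zj)\cdot\nabla\chi=\int\mu|\nabla\chi|^2.
\]
Thus $\chi=0$ and $j=\nabla(\mu w)$. Now $0=\cB(\psi,w;0,\mu w)=\|\nabla(\mu w)\|^2$, so $w=0$ and $\psi=0$.
\end{proof}

\subsection{The energy identity}

Fix a constant $\tau>0$ and define
\[
G=F(\theta_0)+\tau,\qquad a=2\mu G,\qquad e=-\mu'G=h\mu G.
\]

\begin{lemma}\label{lem:identity}
For real $\psi,w\in\cH$, the quantity $\cD=\cB(\psi,w;\psi,aw)$ satisfies
\begin{equation}\label{eq:identity}
\cD=\int|\nabla\psi+wJ|^2+(2-e)G|j|^2+\frac eG|Gj+\chi J|^2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hardy} both sides are continuous on $\cH\times\cH$, so we may assume that $\psi$ and $w$ are bounded. From \eqref{eq:grad} we get $\nabla a=2(e-1)zJ$. Also $a\nabla w=2Gj+2ef\psi J$. Therefore
\[
\nabla(aw)=2Gj+2(e\chi-zw)J.
\]
We insert this into $\cB$, and use $j\cdot J=\mu J\cdot\nabla w-h\psi|J|^2$ in the terms that do not contain $\chi$:
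\begin{align*}
\cD=\int&|\nabla\psi|^2+2G|j|^2+2e\chi\,j\cdot J\\
&-2(\psi+\mu zw)J\cdot\nabla w+h(f\psi^2+2z\psi w)|J|^2.
\end{align*}
Since $\nabla(\mu z)=(1+h\mu z^2)J$,
\begin{align*}
0&=\int J\cdot\nabla(2\psi w+\mu zw^2)\\
&=\int2(\psi+\mu zw)J\cdot\nabla w+2wJ\cdot\nabla\psi+(1+h\mu z^2)w^2|J|^2.
\end{align*}
Add the two formulas and note that $h(f\psi^2+2z\psi w+\mu z^2w^2)=h\mu\chi^2=e\chi^2/G$. The result is
\[
\cD=\int|\nabla\psi+wJ|^2+2G|j|^2+2e\chi\,j\cdot J+\frac eG\chi^2|J|^2,
\]
which is \eqref{eq:identity}.
\end{proof}

\begin{lemma}\label{lem:coercive}
If \eqref{eq:H} holds and $\tau$ is small, then $\|\nabla\psi\|^2+\|\nabla w\|^2\le C\cD$.
\end{lemma}

\begin{proof}
Choose $\tau$ so that $0\le-\mu'(\theta)(F(\theta)+\tau)<2$ on $[0,M]$. Then \eqref{eq:identity} gives
\[
\|\nabla\psi+wJ\|^2+\|j\|^2\le C\cD.
\]
The first identity in \eqref{eq:chi} yields $\|\nabla\chi\|^2\le C\cD$. The second, together with Lemma~\ref{lem:hardy}, yields $\|\nabla(\mu w)\|^2\le C\cD$. Finally, apply Lemma~\ref{lem:hardy} to $w=f\cdot\mu w$ and $\psi=\mu\chi-z\cdot\mu w$.
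\end{proof}

\subsection{Linear and nonlinear stability}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Multiplication by $a$ is an isomorphism of $\cH$, so we may replace $\zeta$ by $a\zeta$ in the weak form. For $\rho>0$ this gives a bounded coercive form on $\cH\times\cH$, with the inner product $\int(c\psi\varphi+\rho aw\zeta)$ on $L^2\times L^2$. For $\rho=0$ we first solve $\dv j=0$ for $w$ by the Lax--Milgram lemma. This leaves a bounded form on $\cH$ whose diagonal is again $\cD$. In both cases Lions' theorem gives a unique weak solution for $L^2$ data, and
\[
\mathcal E=\frac12\int(c\psi^2+\rho aw^2)\qquad\text{satisfies}\qquad\mathcal E'=-\cD.
\]
Lemma~\ref{lem:coercive} gives $\cD\ge\kappa\Lambda\mathcal E$, which proves (i). In particular, every eigenvalue satisfies $\Rea\lambda\le-\kappa\Lambda/2$.

For (ii) we use the principle of linearized stability in the following form \cite[Theorem~2.1]{PSZ}. Consider $U_t+A(U)U=R(U)$, where $(A,R)$ is $C^1$ from a neighborhood of $0$ in $X_\gamma=(X_0,X_1)_{1-1/r,r}$ into $\mathcal L(X_1,X_0)\times X_0$. Suppose that $R(0)=0$, that $A(0)$ has maximal $L^r$-regularity, and that $R'(0)-A(0)$ has negative spectral bound. Then $0$ is exponentially stable in $X_\gamma$.

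Take $X_0=L^r$ and $X_1=W^{2,r}$ with the homogeneous boundary conditions, so that $X_\gamma\subset W^{2-2/r,r}\subset C^1(\overline\Omega)$. The steady state is smooth. For $\rho>0$, put $U=(\theta-\theta_0,v-v_0)$ and
\[
A(U)=-\operatorname{diag}\bigl(c(\theta)^{-1}\Delta,\ \rho^{-1}\mu(\theta)\Delta\bigr).
\]
For $\rho=0$, put $U=\theta-\theta_0$ and $A(U)=-c(\theta)^{-1}\Delta$. In this case the elliptic equation defines a smooth map $\theta\mapsto v$ from $C^1(\overline\Omega)$ to $W^{2,r}$ near $\theta_0$. In both cases $R$ is smooth from $C^1(\overline\Omega)$ to $L^r$, and $A(0)$ is a diagonal uniformly elliptic operator, which has maximal regularity. The linearization has compact resolvent, so its spectrum consists of eigenvalues, and these were bounded above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Let $u=\sqrt\mu$, and fix $\theta\ge0$ with $u'(\theta)<0$. Convexity gives $u(s)\ge u(\theta)+|u'(\theta)|(\theta-s)$ for $0\le s\le\theta$. Hence
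\[
F(\theta)<\int_0^\infty\frac{dt}{(u(\theta)+|u'(\theta)|t)^2}=\frac1{u(\theta)|u'(\theta)|}=\frac2{|\mu'(\theta)|}.
\]
If $u'(\theta)=0$, then \eqref{eq:H} holds trivially at $\theta$.
\end{proof}

\section{From a loss of stability to periodic solutions}\label{sec:hopf}

From now on we assume \eqref{eq:slab}, and $f=1/\mu$ again denotes a function of the temperature. Unspecified integrals are over $(-1,1)$. We first prove the following conditional result.

\begin{proposition}\label{prop:hopf}
Let $\mu$ be real analytic and $\rho\ge0$. Suppose that all eigenvalues have negative real part when $V=V_-$, and that some eigenvalue has positive real part when $V=V_+>V_-$. Then there are $V_*\in(V_-,V_+]$, at which there is a purely imaginary eigenvalue, and $V_k\to V_*$, such that \eqref{eq:model} with $V=V_k$ has a nonstationary classical periodic solution. These solutions converge uniformly to the steady state at $V_*$.
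\end{proposition}

\subsection{The eigenvalue problem in a slab}

The function $\theta_0$ is even, $v_0$ is odd, and
\begin{equation}\label{eq:steady1}
F(\theta_0)=\tfrac12(V^2-v_0^2),\qquad v_0'=\sigma f(\theta_0).
\end{equation}
Set $p=\sigma^2f(\theta_0)$, $q=\sigma^2f'(\theta_0)$ and $s=j/\sigma$. By \eqref{eq:lin}, the eigenvalue problem is
\begin{equation}\label{eq:eig}
\lambda\psi=\psi''+q\psi+2ps,\qquad\rho\lambda w=\sigma s',\qquad\sigma w'=ps+q\psi,
\end{equation}
with $\psi=w=0$ at $\pm1$. For $\rho=0$, the function $s$ is constant and $\int(ps+q\psi)=0$. The problem then becomes $L\psi=\lambda\psi$, where
\begin{equation}\label{eq:L}
L\psi=\psi''+q\psi-2p\,\frac{\int q\psi}{\int p}
\end{equation}
is the linearization of \eqref{eq:Lacey}.

\begin{lemma}\label{lem:bound}
Every eigenvalue with $\Rea\lambda\ge0$ satisfies
\[
|\lambda|\le\|q\|_\infty\Bigl(1+\frac{2\max p}{\min p}\Bigr),
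\]
whatever the value of $\rho\ge0$.
\end{lemma}

\begin{proof}
The last two equations in \eqref{eq:eig} give $\rho\lambda\|w\|^2=-\int s\,\overline{(ps+q\psi)}$. Taking real parts, we find $(\min p)\|s\|\le\|q\|_\infty\|\psi\|$. In particular, $\psi\ne0$. The first equation gives
\[
|\lambda|\,\|\psi\|^2\le\bigl|\lambda\|\psi\|^2+\|\psi'\|^2\bigr|\le\|q\psi+2ps\|\,\|\psi\|.\qedhere
\]
\end{proof}

To compare $\rho=0$ with small $\rho>0$, write the system for $W=(\theta-\theta_0,v-v_0)$ as
\[
D_\rho W_t=\cF(W),\qquad D_\rho=\operatorname{diag}(1,\rho).
\]
The map $\cF$ is smooth from a neighborhood of $0$ in $Z=(H^2\cap H^1_0)^2$ to $X=(L^2)^2$, and it does not depend on $\rho$. Let $\cA=\cF'(0)$. The pencil $\lambda D_\rho-\cA\in\mathcal L(Z,X)$ is a compact perturbation of the isomorphism $-\operatorname{diag}(\partial_x^2,\mu(\theta_0)\partial_x^2)$. It is therefore Fredholm of index zero, and it is invertible at $\lambda=0$ by Lemma~\ref{lem:nozero}. Thus its eigenvalues are isolated and have finite algebraic multiplicity. For $\rho=0$ its Schur complement is $\lambda-L$, so the multiplicities agree with those of $L$.

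We use the operator Rouch\'e theorem \cite{GS}. It states that the total algebraic multiplicity of a holomorphic Fredholm pencil inside a contour on which it is invertible is unchanged by sufficiently small holomorphic perturbations. Since $D_\rho$ is continuous in $\rho$, this applies at $\rho=0$ as well.

\subsection{An isolated change in the number of unstable eigenvalues}

We need the generalized Hopf theorem of Chow, Mallet-Paret and Yorke \cite{CMY} in the following local form. Let $\dot y=g(\eta,y)$ be a $C^2$ system in $\R^N$ with $g(\eta,0)=0$, and put $B(\eta)=D_yg(\eta,0)$. Suppose that $B(0)$ is invertible and that $B(\eta)$ has no imaginary eigenvalue for small $\eta\ne0$. Suppose also that the number of eigenvalues in the right half-plane differs for $\eta<0$ and $\eta>0$. Then there are nonconstant periodic solutions whose parameters and amplitudes tend to zero.

\begin{proof}[Proof of Proposition~\ref{prop:hopf}]
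The argument follows \cite[Section~2]{LSZZ}. Let $L_V=D_\rho^{-1}\cA$ if $\rho>0$, and let $L_V$ be the operator \eqref{eq:L} if $\rho=0$. These operators are sectorial, have compact resolvent and a common domain, and depend analytically on $V$. Let $\Sigma$ be the set of $V>0$ for which $L_V$ has two eigenvalues $\lambda$ and $-\lambda$. It contains every $V$ at which there is an imaginary eigenvalue.

We claim that $\Sigma$ is discrete. Near a given value of $V$, choose a circle about $0$ that lies in the resolvent set and whose radius exceeds the bound of Lemma~\ref{lem:bound}. The eigenvalues inside it are the roots of a monic polynomial $\pi(\lambda,V)$ with analytic coefficients \cite[Chapter~VII]{Kato}. Every pair $\pm\lambda$ of eigenvalues lies inside the circle, because one of the two has nonnegative real part. Hence $\Sigma$ is locally the zero set of the resultant of $\pi(\lambda,V)$ and $\pi(-\lambda,V)$, which is analytic in $V$. The set of accumulation points of $\Sigma$ in $(0,\infty)$ is therefore both open and closed. It does not contain $V_-$, so it is empty.

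The number of eigenvalues with positive real part is locally constant outside $\Sigma$. It is zero near $V_-$ and positive near $V_+$. Hence it takes different values on the two sides of some $V_*\in\Sigma\cap(V_-,V_+]$. The operator $L_{V_*}$ must have imaginary eigenvalues, while $L_V$ has none for nearby $V\ne V_*$.

Since $L_{V_*}$ is sectorial, $\|(i\omega-L_{V_*})^{-1}\|\le C/|\omega|$ for large $|\omega|$. The nonlinearity is smooth from the domain of $L_{V_*}$ to the base space. The parameter-dependent center manifold theorem in Hilbert spaces \cite[Chapter~2]{HI} therefore reduces the problem to a $C^2$ system $\dot y=g(V-V_*,y)$ with $g(\cdot,0)=0$. The eigenvalues of its linearization are those of $L_V$ near the imaginary axis, with the same multiplicities. They are nonzero by Lemma~\ref{lem:nozero}, so the generalized Hopf theorem applies. The resulting solutions belong to $C^1(\R;H^2)$, and the equations then show that they are classical.
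\end{proof}

\subsection{An unstable steady state for the linear law}

\begin{lemma}\label{lem:linear}
Let $\mu=1-\theta$ and $\rho=0$. For all large $V$, the operator $L$ has an eigenvalue with positive real part.
\end{lemma}

\begin{proof}
Here $F=\log f$ and $f'=f^2$. Let $g:\R\to\R$ be the diffeomorphism determined by $g'=e^{-g^2/2}$, $g(0)=0$, and put $\ell=g^{-1}(V)$. Then \eqref{eq:steady1} gives
\[
v_0(x)=g(\ell x),\qquad p=\sigma\ell\,g'(\ell x),\qquad q=\ell^2g'(\ell x)^2.
\]
In the variable $y=\ell x$ we have $\ell^{-2}L=S_V-K_V$ on $L^2(-\ell,\ell)$, where
\[
S_V\psi=\psi_{yy}+(g')^2\psi,\qquad K_V\psi=\frac{g'}V\int_{-\ell}^{\ell}(g')^2\psi\,dy.
\]
Since $g''=-g(g')^2$, the substitution $dy=dg/g'$ gives
\[
\int_\R(g')^2dy=\sqrt{2\pi},\qquad\int_\R(g')^4dy=\sqrt{2\pi/3},\qquad
\int_\R(g'')^2dy=\tfrac13\sqrt{2\pi/3}.
\]
In particular, $\|K_V\|<2/V$.

The Rayleigh quotient of $g'\in H^1(\R)$ for $\partial_y^2+(g')^2$ is $2/(3\sqrt3)>1/3$. Since $\ell\to\infty$ as $V\to\infty$, the largest eigenvalue $\lambda_1$ of the self-adjoint Dirichlet operator $S_V$ exceeds $1/3$ for large $V$. For real $\psi\in H^1_0(-\ell,\ell)$ with $\psi(0)=0$, the equation for $g$ gives
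\[
\int_{-\ell}^\ell\psi_y^2-(g')^2\psi^2\,dy=\int_{-\ell}^\ell g^2\bigl((\psi/g)_y\bigr)^2dy\ge0.
\]
Thus all other eigenvalues of $S_V$ are nonpositive. On the circle $|\lambda-\lambda_1|=1/6$ the resolvent of $S_V$ has norm at most $6$. If also $V>12$, this circle lies in the resolvent set of $S_V-tK_V$ for all $0\le t\le1$. It therefore encloses an eigenvalue of $S_V-K_V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
On $[0,M]$ we have $-\mu'F=F\le V^2/2$, so Theorem~\ref{thm:stable} applies when $V<2$. Fix a large $V_+$ as in Lemma~\ref{lem:linear}. By the operator Rouch\'e theorem, the unstable eigenvalue at $V_+$ persists for all small $\rho\ge0$. Apply Proposition~\ref{prop:hopf} with $V_-=1$. Since there is an imaginary eigenvalue at $V_*$, we have $V_*\ge2$.
\end{proof}

\section{Construction of a stable periodic solution}\label{sec:cycle}

Fix $V>0$. We construct a family of laws depending on a bifurcation parameter $\beta$. Three small parameters are chosen in turn. The first, $\varepsilon$, controls the spectrum. The second, $\eta$, controls the direction of the bifurcation. The last is $\rho$.

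\subsection{The inverse construction of the constitutive law}

We prescribe $f$ as a function of $F$. Let $P\in C^\infty(\R)$ be bounded above and below by positive constants. Let $F$ be the inverse of $u\mapsto\int_0^u dt/P(t)$, and set $f=P\circ F$, $\mu=1/f$. Then $F'=f$, as required, and
\begin{equation}\label{eq:fder}
\begin{gathered}
f'=PP',\qquad f''=P^2P''+P(P')^2,\\
f'''=P^3P'''+4P^2P'P''+P(P')^3.
\end{gathered}
\end{equation}
At the steady state, \eqref{eq:steady1} shows that $P$ and its derivatives are evaluated at $\frac12(V^2-v_0^2)$. Moreover,
\begin{equation}\label{eq:change}
dv_0=\sigma P\,dx,\qquad q\,dx=\sigma P'\,dv_0,\qquad
\sigma=\int_0^V\frac{dv}{P\bigl(\frac12(V^2-v^2)\bigr)}.
\end{equation}

Let $\phi$ be the positive multiple of $\tanh$ for which $V\int_\R\phi'(-t^2/2)\,dt=2$. Let $Q\in C_c^\infty((-2,-1))$ be nonnegative and not identically zero. Substituting $u=t^2/2$ and integrating by parts three times, we get
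\begin{equation}\label{eq:IQ}
I_Q:=\int_\R Q'''(-t^2/2)\,dt=-\frac{15\sqrt2}8\int_0^\infty Q(-u)u^{-7/2}\,du<0.
\end{equation}
For $\beta$ in a compact subinterval of $(0,\infty)$, define
\begin{equation}\label{eq:P}
P(u)=1+\beta\varepsilon^{1/2}\phi\Bigl(\frac{u-V^2/2}\varepsilon\Bigr)
+\eta^{9/4}Q\Bigl(\frac{u-V^2/2}\eta\Bigr).
\end{equation}
The last term is omitted when $\eta=0$. It tends to zero in $C^2(\R)$ as $\eta\to0$, and its support shrinks to the point $V^2/2$. The middle term is $O(\varepsilon^{1/2-\alpha})$ in $C^\alpha(\R)$. Hence, if first $\varepsilon$ and then $\eta$ are small,
\begin{equation}\label{eq:admissible}
\mu>0,\qquad\mu'<0,\qquad\|\mu-1\|_{C^\alpha(\R)}<d.
\end{equation}

Until Section~\ref{sec:inertia} we take $\rho=0$.

\begin{lemma}\label{lem:limit}
Let $\eta=0$, and let $\delta_0$ be the Dirac mass at $x=0$. As $\varepsilon\to0$, the operator \eqref{eq:L} converges in $\mathcal L(H^1_0,H^{-1})$ to
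\[
L^0_\beta\psi=\psi''+2\beta\,\psi(0)(\delta_0-1).
\]
The convergence is uniform in $\beta$, and the eigenvalues with $\Rea\lambda\ge0$ remain bounded.
\end{lemma}

\begin{proof}
We have $P\to1$ uniformly, so $\sigma\to V$ and $2p/\int p\to1$ uniformly. The inverse $x(\cdot)$ of $v_0$ is uniformly Lipschitz and $x(0)=0$. By \eqref{eq:change},
\[
\int qu\,dx=\sigma\beta\int_{|t|<V/\sqrt\varepsilon}\phi'(-t^2/2)\,u\bigl(x(\sqrt\varepsilon\,t)\bigr)\,dt\longrightarrow2\beta u(0),
\]
uniformly for $u$ in bounded subsets of $C^{1/2}([-1,1])$. Since $H^1$ is an algebra embedded in $C^{1/2}$, the operators converge. Also $\|q\|_{L^1}\to2\beta$.

If $L\psi=\lambda\psi$, then
\[
\bigl|\lambda\|\psi\|^2+\|\psi'\|^2\bigr|\le3\|q\|_{L^1}\|\psi\|_\infty^2\le3\|q\|_{L^1}\|\psi\|\,\|\psi'\|.
\]
For $\Rea\lambda\ge0$ this gives
\begin{equation}\label{eq:L1}
\|\psi'\|\le3\|q\|_{L^1}\|\psi\|,\qquad|\lambda|\le9\|q\|_{L^1}^2,
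\end{equation}
which completes the proof.
\end{proof}

\subsection{The first crossing of the limiting scalar equation}

We say that a family of eigenvalue problems has a \emph{simple crossing} on $\cI=[\beta_-,\beta_+]$ if it has a continuous branch $\lambda(\beta)$, $\beta\in\cI$, of algebraically simple eigenvalues with
\[
\Ima\lambda(\beta)>0,\qquad\Rea\lambda(\beta_-)<0<\Rea\lambda(\beta_+),
\]
and all eigenvalues other than $\lambda(\beta)$ and $\overline{\lambda(\beta)}$ have negative real part. By compactness and the operator Rouch\'e theorem, this property survives perturbations that are small in operator norm, provided that the eigenvalues in the closed right half-plane remain bounded.

\begin{lemma}\label{lem:crossing}
The family $L^0_\beta$ has a simple crossing on some interval $\cI\subset(0,\infty)$, and $\Rea\lambda'(\beta)>0$ on $\cI$.
\end{lemma}

\begin{proof}
The operator $L_\beta^0$ is a rank-one perturbation of the Dirichlet Laplacian. Expand $\delta_0-1$ in the orthonormal functions $\cos\nu_kx$, where $\nu_k=(k+\frac12)\pi$. The eigenvalues with $\Rea\lambda>-\nu_0^2$, counted with multiplicity, are then the zeros of $1-\beta H(\lambda)$, where
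\[
H(\lambda)=\sum_{k\ge0}\frac{a_k}{\lambda+\nu_k^2},\qquad a_k=2-\frac{4(-1)^k}{\nu_k}.
\]
Since $\sum\nu_k^{-2}=\frac12$ and $\sum(-1)^k\nu_k^{-3}=\frac14$, we have $H(0)=0$. Subtracting $\nu_0^2H(0)$ term by term gives
\[
(\lambda+\nu_0^2)H(\lambda)=\lambda S(\lambda),\qquad
S(\lambda)=\sum_{k\ge1}\frac{b_k}{\lambda+\nu_k^2},\qquad
b_k=a_k\Bigl(1-\frac{\nu_0^2}{\nu_k^2}\Bigr).
\]
All $b_k$ are positive, because $\nu_k>2$ for $k\ge1$. The eigenvalue equation is thus
\[
T(\lambda,\beta):=1+\frac{\nu_0^2}\lambda-\beta S(\lambda)=0.
\]

Let $\lambda=i\omega$ with $\omega>0$, and put $d_k=\nu_k^2+i\omega$. The real and imaginary parts of the equation read
\begin{equation}\label{eq:crossing}
1=\beta\sum_{k\ge1}\frac{b_k\nu_k^2}{|d_k|^2},\qquad
\nu_0^2=\beta\sum_{k\ge1}\frac{b_k\omega^2}{|d_k|^2}.
\end{equation}
As $\omega$ runs over $(0,\infty)$, the first sum decreases strictly from a finite value to $0$, and the second increases strictly from $0$ to $\infty$. Hence \eqref{eq:crossing} has exactly one solution $(\omega_*,\beta_*)$ with $\omega_*,\beta_*>0$. At this point the second equation gives
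\[
\partial_\lambda T=\frac{\nu_0^2}{\omega_*^2}+\beta_*\sum_{k\ge1}\frac{b_k}{d_k^2}
=\beta_*\sum_{k\ge1}b_k\Bigl(\frac1{|d_k|^2}+\frac1{d_k^2}\Bigr)
=2\beta_*\sum_{k\ge1}\frac{b_k\nu_k^2}{|d_k|^2}\,\frac1{d_k}.
\]
Both $\partial_\lambda T$ and $S$ are positive combinations of the numbers $1/d_k$, so both lie in the open fourth quadrant. Thus $i\omega_*$ is simple, and $\lambda'(\beta_*)=S/\partial_\lambda T$ has positive real part.

On the closed right half-plane, $H$ is bounded and tends to zero at infinity. So there are no eigenvalues there for small $\beta$, and they can enter only across the imaginary axis. Therefore $\pm i\omega_*$ are the only ones at $\beta=\beta_*$. Any sufficiently short interval centered at $\beta_*$ has the required properties.
\end{proof}

Fix this interval $\cI$. For a simple eigenvalue $\lambda(\beta)$ of \eqref{eq:L}, let $\psi$ be an eigenfunction with $\|\psi\|=1$. Let $\psi^*$ be the eigenfunction of the transposed operator with $\int\psi\psi^*=1$; no complex conjugate is taken. Put
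\[
\Psi=\psi^*-\frac{2\int p\psi^*}{\int p},\qquad\gamma(\beta)=\psi(0)\Psi(0).
\]
For $L^0_\beta$, where $2p/\int p$ is replaced by $1$, first-order perturbation theory gives $\lambda'(\beta)=2\gamma(\beta)$. By Lemma~\ref{lem:limit}, the Riesz projections $\psi\otimes\psi^*$ converge in $\mathcal L(H^{-1},H^1_0)$ as $\varepsilon\to0$, so $\gamma$ converges uniformly on $\cI$. We now fix $\varepsilon$ so small that, for $\eta=0$, \eqref{eq:admissible} holds, the operators \eqref{eq:L} have a simple crossing on $\cI$, and
\begin{equation}\label{eq:gamma}
\min_{\beta\in\cI}\Rea\gamma(\beta)>0.
\end{equation}

\subsection{Choosing the direction of the bifurcation}

Consider $D_\rho W_t=\cF(W)$ at a parameter where $\pm i\omega$ are simple and are the only imaginary eigenvalues. Let $\cA U=i\omega D_\rho U$, $U\ne0$. Let $U^*$ annihilate the range of $i\omega D_\rho-\cA$ under the bilinear $L^2$ pairing, with $\langle U^*,D_\rho U\rangle=1$. Write $\cF_2,\cF_3$ for the second and third derivatives of $\cF$ at $0$. Define
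\begin{equation}\label{eq:l1}
\begin{aligned}
l_1=\Rea\bigl\langle U^*,\ &\cF_3(U,U,\overline U)-2\cF_2\bigl(U,\cA^{-1}\cF_2(U,\overline U)\bigr)\\
&+\cF_2\bigl(\overline U,(2i\omega D_\rho-\cA)^{-1}\cF_2(U,U)\bigr)\bigr\rangle.
\end{aligned}
\end{equation}
For $\rho>0$ this is a positive multiple of the first Lyapunov coefficient \cite[Chapter~5]{Kuz}.

For every $\rho\ge0$, matching powers of $\zeta\in\mathbb C$ shows that $l_1=2\Rea k$. Here $k$ is the unique number for which some real cubic polynomial $W=\zeta U+\overline{\zeta U}+O(|\zeta|^2)$, with values in $Z$, satisfies
\[
D_\rho W_t-\cF(W)=O(|\zeta|^4)\qquad\text{along}\qquad\dot\zeta=i\omega\zeta+k\zeta|\zeta|^2.
\]
When $\rho=0$, the second equation says that $v$ agrees, up to $O(|\zeta|^4)$, with the solution of $(\mu(\theta)v')'=0$. The first component of $W$ is then such an expansion for \eqref{eq:Lacey}, with the same $k$. Hence, for $\rho=0$, we may compute $l_1$ by applying \eqref{eq:l1} to the scalar equation \eqref{eq:Lacey}, with $(U,U^*,\cA,D_\rho)$ replaced by $(\psi,\psi^*,L,1)$.

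\begin{lemma}\label{lem:super}
For $\rho=0$ and all sufficiently small $\eta>0$, the laws given by \eqref{eq:P} have a simple crossing on $\cI$, and $l_1<0$ at every zero of $\Rea\lambda$ in $\cI$.
\end{lemma}

\begin{proof}
All estimates are uniform in $\beta\in\cI$, with $\varepsilon$ fixed. As $\eta\to0$, the function $P$ converges in $C^2$. By \eqref{eq:fder} and \eqref{eq:change}, the functions $f(\theta_0)$, $f'(\theta_0)$ and $f''(\theta_0)$ converge uniformly. The simple crossing therefore persists. With a suitable choice of phase, $\psi$ and $\Psi$ converge in $H^1$, and \eqref{eq:gamma} holds with a lower bound independent of $\eta$.

The nonlinearity in \eqref{eq:Lacey} is $N(f\circ\theta)$, where $N(u)=4V^2u/(\int u)^2$. Since $\sigma=2V/\int f(\theta_0)$,
\[
\int\psi^*\,N'(f(\theta_0))u\,dx=\sigma^2\int\Psi u\,dx.
\]
By the chain rule, $f'''$ enters \eqref{eq:l1} only through $N'(f(\theta_0))\bigl[f'''(\theta_0)|\psi|^2\psi\bigr]$. All other terms involve at most two derivatives of $f$. They remain bounded, because the resolvents at $0$ and $2i\omega$ do. Thus
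\[
l_1=\sigma^2\Rea\int f'''(\theta_0)|\psi|^2\psi\Psi\,dx+O(1).
\]
By \eqref{eq:fder} and \eqref{eq:P},
\[
f'''(\theta_0)=\eta^{-3/4}P^3\,Q'''\Bigl(-\frac{v_0^2}{2\eta}\Bigr)+O(1).
\]
We use $dx=dv_0/(\sigma P)$ and substitute $v_0=\sqrt\eta\,t$. This gives
\[
l_1=\eta^{-1/4}\Bigl(\sigma P(V^2/2)^2\,|\psi(0)|^2\,I_Q\,\Rea\gamma+o(1)\Bigr).
\]
By \eqref{eq:gamma}, both $\Rea\gamma$ and $|\psi(0)|$ are bounded below by positive constants. By \eqref{eq:IQ}, $l_1\to-\infty$.
\end{proof}

\subsection{Adding inertia and completing the construction}\label{sec:inertia}

We use the supercritical Hopf theorem in the following form. Suppose that a smooth family of quasilinear parabolic problems has, at $\beta=\beta_0$, a simple pair $\pm i\omega$ with $\omega>0$, that all other eigenvalues have negative real part, and that $l_1<0$. Then there is a nonstationary, orbitally asymptotically stable periodic solution for every $\beta$ near $\beta_0$ with $\Rea\lambda(\beta)>0$.

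No transversality is needed for this conclusion. Indeed, there is a locally exponentially attracting two-dimensional center manifold \cite[Chapter~9]{Lunardi}, \cite{Simonett}. In normal form coordinates \cite{Kuz}, the return map on it is
\[
R\longmapsto e^{2\pi\Rea\lambda/\Ima\lambda}R+b(\beta)R^3+O(R^4),\qquad b(\beta_0)<0.
\]
This map has a small positive attracting fixed point whenever $\Rea\lambda>0$ and $\beta$ is close to $\beta_0$.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Fix $\eta>0$ so that Lemma~\ref{lem:super} and \eqref{eq:admissible} hold. We now have a fixed smooth family of laws, indexed by $\beta\in\cI$. By Lemma~\ref{lem:bound} and the operator Rouch\'e theorem, the simple crossing persists for all small $\rho\ge0$. The eigenvectors and inverse operators in \eqref{eq:l1} depend continuously on $(\beta,\rho)$, including at $\rho=0$. By compactness, $l_1<0$ at every zero of $\Rea\lambda$ in $\cI$ when $\rho$ is small.

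Fix such a $\rho$, and let $\beta_0<\beta_+$ be the largest zero of $\Rea\lambda$ in $\cI$. For $\beta$ slightly larger than $\beta_0$ we have $\Rea\lambda(\beta)>0$. The steady state is then linearly unstable, and the Hopf theorem provides an orbitally asymptotically stable periodic solution. It is classical, as in the proof of Proposition~\ref{prop:hopf}. The law satisfies \eqref{eq:admissible}.
\end{proof}

\begin{remark}\label{rem:half}
\upshape
For $\rho=0$, Theorem~\ref{thm:cycle} fails when $1/2<\alpha<1$. Let $\mu$ be nonincreasing with $\|\mu-1\|_{C^\alpha}<d\le1/2$. Put $P=f\circ F^{-1}$ and $Y(v)=P(V^2/2)-P((V^2-v^2)/2)$, so that $0\le Y(v)\le Cd\,v^{2\alpha}$. By \eqref{eq:change},
\[
\|q\|_{L^1}=2\sigma\int_0^V\frac{Y'(v)}v\,dv
=2\sigma\Bigl(\frac{Y(V)}V+\int_0^V\frac{Y(v)}{v^2}\,dv\Bigr)\le C(V,\alpha)\,d.
\]
Since $\|\psi'\|\ge\frac\pi2\|\psi\|$, estimate \eqref{eq:L1} excludes eigenvalues with $\Rea\lambda\ge0$ once $\|q\|_{L^1}<\pi/6$. Thus the steady state is stable for small $d$.
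\end{remark}

\end{document}
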